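# Property testing of forbidden submatrices: the optimal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Fischer and Newman proved that a $(0,1)$-matrix can be tested for a family of forbidden unordered $k\times k$ submatrices, with one-sided error, using $(k/\epsilon)^{O(k^4)}$ queries. We determine the worst-case exponent of $\epsilon$, both for this problem and for the corresponding removal lemma, up to absolute constant factors.

The query complexity with one-sided error is $(1/\epsilon)^{\Theta(k^2)}$, and the density of forbidden submatrices guaranteed in an $\epsilon$-far matrix is $\epsilon^{\Theta(k^3)}$. Both exponents are attained by a single forbidden matrix. Both drop by a factor of $k$ if the forbidden matrices have no repeated rows or columns.

## 1 Introduction

A *copy* of a $(0,1)$-matrix $H$ of size $f\times g$ in a $(0,1)$-matrix $M$ consists of distinct rows $x_1,\dots,x_f$ and distinct columns $y_1,\dots,y_g$ such that $M[x_i,y_j]=H[i,j]$ for all $i,j$. The rows and columns may appear in $M$ in any order. If $M$ has size $n\times n$, the *density* $\mathrm{dens}(H,M)$ is the number of copies divided by $n^{f+g}$.

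A *$k$-family* is a nonempty set $F$ of matrices, each with at most $k$ rows and at most $k$ columns. A matrix is *$F$-free* if it contains no copy of a member of $F$. In the language of graphs, these are the properties of bipartite graphs, with given sides, that are defined by finitely many forbidden induced subgraphs. We call a matrix *twin-free* if it has no two equal rows and no two equal columns.

### 1.1 Property testing and removal lemmas

An $n\times n$ matrix is *$\epsilon$-far* from being $F$-free if it differs from every $F$-free $n\times n$ matrix in more than $\epsilon n^2$ entries. A *tester* [10] queries entries of $M$. With probability at least $2/3$, it must accept when $M$ is $F$-free and reject when $M$ is $\epsilon$-far. It has *one-sided error* if it never rejects an $F$-free matrix, and it is *non-adaptive* if its queries do not depend on earlier answers. A *removal lemma* states that in an $\epsilon$-far matrix, some member of $F$ has density bounded below independently of $n$.

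**Polynomial bounds.** The induced removal lemma for graphs [2] relies on Szemerédi regularity, and its bounds are very weak. Alon, Fischer and Newman [3] showed that in the bipartite setting the bounds are polynomial in $\epsilon$ for every $k$-family. Their one-sided tester makes $(k/\epsilon)^{O(k^4)}$ queries, and they also give a tester with two-sided error. Their main tool is a regularity lemma for bounded VC-dimension (see also [7, 11]). The theorem was extended to families closed only under row permutations [1] and to certain families of graphs [8]. See [9] for a survey.

**The degree of the polynomial.** A random matrix with a $\Theta(\epsilon)$-fraction of ones shows that the exponent must be $\Omega(k^2)$ for removal and $\Omega(k)$ for one-sided testing. For non-induced copies these orders are correct, by the usual convexity count of complete bipartite subgraphs. For induced copies we know of no better lower bound, and of no earlier improvement of the exponent $O(k^4)$.

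**Ordered and non-binary matrices.** Polynomial bounds fail over a three-letter alphabet [6]. They also fail for binary matrices when copies must respect the order of the rows and columns [12, 16]. These constructions use the third letter or the order, and so do not apply to our setting.

### 1.2 Our results

All implied constants are absolute, and we do not optimize them. Our main result is that sparse random matrices are far from being the worst case.

**Theorem 1.** *There is a constant $c>0$ with the following property. Let $k\ge 80000$ and $0\le t\le k/2$ be integers. There is a matrix $H_t$ with at most $k$ rows and at most $k$ columns, obtained from a twin-free matrix by adding $t$ duplicates of one row, such that for every $0<\epsilon\le 2^{-k}$ and infinitely many $n$:*

1. *Some $n\times n$ matrix $M$ is $\epsilon$-far from being $H_t$-free and satisfies $\mathrm{dens}(H_t,M)\le \epsilon^{ck^2(t+1)}$.*
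2. *If $t\ge1$, then every one-sided tester for $H_t$-freeness, adaptive or not, makes at least $(1/\epsilon)^{ck^2}$ queries.*

Theorem 1 is proved in Section 2. The construction combines a planar Kakeya estimate, proved by Córdoba's argument [5], with verification modulo small primes. It shares two devices with the ordered construction of [12]. An anchor submatrix fixes the roles of the rows and columns, and a copy is found in an edited matrix by a random choice that avoids the edits outside a few positions.

Taking $t=\lfloor k/2\rfloor$ gives density $\epsilon^{\Omega(k^3)}$. The next theorem shows that this bound and the query bound are both tight.

**Theorem 2.** *Let $F$ be a $k$-family and let $0<\epsilon\le1/2$. There is a non-adaptive one-sided tester for $F$-freeness with $(1/\epsilon)^{O(k^2)}$ queries. If $M$ is $\epsilon$-far from being $F$-free, then $\mathrm{dens}(H,M)\ge\epsilon^{O(k^3)}$ for some $H\in F$.*

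*If all members of $F$ are twin-free, these bounds improve to $(1/\epsilon)^{O(k)}$ and $\epsilon^{O(k^2)}$, respectively.*

The proof, in Section 3, follows the two-scale strategy of [2, 3] and keeps track of sample sizes rather than densities. The two theorems imply that duplicating one row of a forbidden matrix once can raise the one-sided query complexity from $(1/\epsilon)^{O(k)}$ to $(1/\epsilon)^{\Omega(k^2)}$.

No such jump occurs with two-sided error. The following statement needs only standard arguments, and we prove it in Section 4 for comparison.

**Theorem 3.** *For every $k$-family, every $0<\epsilon\le1/2$ and all $n\ge n_0(k,\epsilon)$, there is a two-sided tester with $(1/\epsilon)^{O(k)}$ queries. For every $k\ge8$ there is a twin-free $k\times k$ matrix for which $(1/\epsilon)^{\Omega(k)}$ queries are necessary whenever $\epsilon\le2^{-k}$ and $n$ is large enough.*

Thus the worst-case exponents, as $\epsilon\to0$, are as follows.

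| | Removal lemma | One-sided testing | Two-sided testing |
|---|---|---|---|
| All $k$-families | $\Theta(k^3)$ | $\Theta(k^2)$ | $\Theta(k)$ |
| Twin-free $k$-families | $\Theta(k^2)$ | $\Theta(k)$ | $\Theta(k)$ |

## 2 The lower bound

**Proof structure.** A *main row* of our matrix describes $d=\Theta(k)$ half-planes with a common slope. Each half-plane has $N=(1/\epsilon)^{\Theta(k)}$ possible positions. Some columns describe points, and the entry records whether the point lies in the half-plane. The forbidden matrix says that each of the $d$ half-planes separates two points that are very close in the normal direction. Once the columns are fixed, at most a $(2/N)^d$-fraction of the rows can do this. Every duplicate of the main row therefore costs a factor of $\epsilon^{\Omega(k^2)}$.

After a small edit, a typical main row still changes from $0$ to $1$ along some thin strip, although the edit may move this strip. To avoid the forbidden matrix, the edit would have to spoil the entries that certify the closeness of points there. But one strip in each of $N$ directions forms a Kakeya set, which cannot be small. Moreover, closeness is certified modulo primes of size $\mathrm{poly}(1/\epsilon)$, and this keeps the certifying entries well spread. Hence a small edit cannot spoil them all.

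### 2.1 Central definitions

Fix integers $d\ge2$ and $p\ge2^{10d}$, and set
$$N=p^d,\qquad K=9d,\qquad m=2000K,\qquad T=m+K.$$
Note that $T\le p$. By Bertrand's postulate, choose primes $q_i\in(2^{i-1}p,2^ip]$ for $i\in[7d]$. They are distinct, and
$$p<q_i\le p^2\le N,\qquad \prod_{i=1}^{7d}q_i>N^7. \tag{1}$$

**Definition 1 (Points and strips).** Let $B=\{0,\dots,4N^2-1\}\times\{0,\dots,N-1\}$. For $z=(u,v)$ write $\lambda_a(z)=u+av$; we use the same notation modulo a prime. For integers $0\le a<N$ and $N\le\ell<4N$, define the *strip*
$$S(a,\ell)=\{z\in B:\ \ell N\le\lambda_a(z)<(\ell+1)N\}.$$

Since $0\le av<N^2$, a strip contains exactly $N$ consecutive values of $u$ for each $v$. So it has $N^2$ points, a $1/(4N)$-fraction of $B$. On a uniformly random point of $S(a,\ell)$, the value of $\lambda_a$ is uniform on $N$ consecutive integers.

We refer to rows and columns together as *lines*.

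**Definition 2 (Types and labels).** Every line has a type and a label. The row types are:

- The *main* type. Its labels are the integer tuples $(a,\theta_1,\dots,\theta_d)$ with $0\le a<N$ and $2N\le\theta_j<3N$. We call $a$ the *slope*.
- *Check* type $i$, for $i\in[7d]$. Its labels are the tuples $(\alpha,w_1^-,w_1^+,\dots,w_d^-,w_d^+)$ with $\alpha\in\mathbb Z_{q_i}$ and $w_j^\pm\in\mathbb Z_{q_i}^2$.
- $m$ *anchor* types, each with a single label.

The column types are:

- *Point* type $j$, for $j\in[d]$, with labels $z\in B$.
- *Gap* type $j$, for $j\in[d]$, with labels $e\in\{1,\dots,2N-1\}$.
- *Slope* type $i$, for $i\in[7d]$, with labels $\alpha'\in\mathbb Z_{q_i}$.
- $m$ *anchor* types, each with a single label.

On each side there are at most $K$ non-anchor types, and at most $T$ types in all.

**Definition 3 (The matrix $M$).** Divide $n$ rows equally among the row types, and divide the rows of each type equally among its labels. Do the same for $n$ columns. We consider only those $n$ for which this is possible.

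The following pairs of types are *linked*. An entry belonging to a linked pair is $1$ exactly when the stated condition holds.

| Rule | Row type | Column type | Condition |
|---|---|---|---|
| (E1) | main | point $j$ | $\lambda_a(z)\ge\theta_jN$ |
| (E2) | main | slope $i$ | $a\equiv\alpha'\pmod{q_i}$ |
| (E3) | check $i$ | slope $i$ | $\alpha=\alpha'$ |
| (E4) | check $i$ | point $j$ | $(z\bmod q_i)\in\{w_j^-,w_j^+\}$ |
| (E5) | check $i$ | gap $j$ | $e\equiv\lambda_\alpha(w_j^+)-\lambda_\alpha(w_j^-)\pmod{q_i}$ |

For every other pair of a row type $\rho$ and a column type $\gamma$, all entries equal a bit $R[\rho,\gamma]$. These bits are chosen in Lemma 2.

**Definition 4 (The forbidden matrices).** The matrix $H_0$ has one row of each row type. It has two columns, called $j^-$ and $j^+$, of each point type $j$, and one column of every other column type. Its entry for an unlinked pair of types $(\rho,\gamma)$ is $R[\rho,\gamma]$. Its entries for linked pairs are $1$, except that the main row has $0$ in the columns $1^-,\dots,d^-$.

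The matrix $H_t$ is obtained from $H_0$ by adding $t$ duplicates of the main row.

### 2.2 Every copy respects the types

A *comparison matrix* is a matrix of the form $(\mathrm{sgn}(\xi_i-\zeta_j))_{i,j}$, where the $\xi_i$ and $\zeta_j$ are real. We count these matrices by the argument that Chow [4] used for threshold functions.

**Claim 1.** *There are at most $(2g+1)^f(2f+1)^g$ comparison matrices of size $f\times g$.*

**Proof.** It suffices to show that such a matrix is determined by its row and column sums. Let $A$ and $A'$ be comparison matrices with the same sums, and let $A$ be given by $\xi,\zeta$. Then
$$\sum_{i,j}(A_{ij}-A'_{ij})(\xi_i-\zeta_j)=0.$$
Every term is nonnegative, so $A'_{ij}=A_{ij}$ whenever $A_{ij}\neq0$. By symmetry the same holds whenever $A'_{ij}\ne0$. Hence $A=A'$. ∎

**Lemma 2.** *The bits $R[\rho,\gamma]$ can be chosen, depending only on $d$, so that the following holds. The matrix $H_0$ is twin-free and has no all-zero row. For all $p$ and $n$, every copy of $H_0$ in $M$ maps each line to a line of the same type.*

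**Proof.** Choose the bits independently and uniformly. Identify the anchor types on each side with $[m]$, and note that they are linked to nothing. The *signature* of a row type $\rho$ is $(R[\rho,j])_{j\in[m]}$, and signatures of column types are defined in the same way. By Hoeffding's inequality, the following fails with probability at most $2T^2e^{-0.32m}<1/4$.

$(*)$ All signatures are nonzero, and the signatures of two distinct types on the same side differ in more than $m/10$ places.

Now consider any $m$ rows and $m$ columns of $M$, with types $\sigma(1),\dots,\sigma(m)$ and $\tau(1),\dots,\tau(m)$. Let $E$ be the partial matrix of their entries at the positions $(i,j)$ for which $(\sigma(i),\tau(j))$ is linked. We bound the number of possible $E$ for given $\sigma,\tau$, over all $p$ and $n$. The set of possibilities does not depend on $R$.

For a fixed linked pair of types, the entry is a fixed function of at most two comparisons. Each comparison is between an integer computed from the row label and an integer computed from the column label. (In (E4), encode pairs as integers.) Put $f_\rho=|\sigma^{-1}(\rho)|$ and $g_\gamma=|\tau^{-1}(\gamma)|$. By Claim 1, the number of possible $E$ is at most
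$$\prod_{\rho,\gamma}\Big((2g_\gamma+1)^{f_\rho}(2f_\rho+1)^{g_\gamma}\Big)^2\le\Big(\frac{2m}K+1\Big)^{4Km}=4001^{m^2/500}\le2^{0.024m^2}.$$
The product is over non-anchor types. We used $\sum f_\rho\le m$ and $\sum g_\gamma\le m$, and the AM–GM inequality, which bounds both $\prod_\gamma(2g_\gamma+1)$ and $\prod_\rho(2f_\rho+1)$ by $(2m/K+1)^K$. The number of pairs $(\sigma,\tau)$ is at most $T^{2m}\le2^{0.01m^2}$.

If the chosen lines form a copy of the anchor submatrix of $H_0$, then for all $i,j\in[m]$,
$$R[i,j]=\begin{cases}E[i,j]&\text{if }(\sigma(i),\tau(j))\text{ is linked},\\ R[\sigma(i),\tau(j)]&\text{otherwise.}\end{cases}\tag{2}$$
Call $(\sigma,\tau,E)$ *bad* if $\sigma$ or $\tau$ moves more than $m/10$ elements of $[m]$. For a bad triple, at least $m^2/10$ pairs satisfy $(\sigma(i),\tau(j))\ne(i,j)$. For each of them, (2) is an affine equation over $\mathbb F_2$ that involves $R[i,j]$ and at most one other variable. A basis chosen from the linear parts of these equations must involve all these variables $R[i,j]$, so it has at least $m^2/20$ members. Thus (2) holds with probability at most $2^{-0.05m^2}$. By a union bound, it holds for some bad triple with probability at most $2^{-0.016m^2}<1/4$.

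Fix $R$ so that $(*)$ holds and no bad triple satisfies (2). In any copy of $H_0$, at least $9m/10$ anchor columns are then mapped to columns of their own type. If a row of type $\rho$ is mapped to a row of type $\rho'$, the signatures of $\rho$ and $\rho'$ agree in all these places. So $\rho=\rho'$ by $(*)$. The same argument applies to columns.

Finally, $(*)$ shows that $H_0$ has no all-zero row and that its lines of different types are different. The columns $j^-$ and $j^+$ differ in the main row. ∎

From now on $R$ is fixed as in Lemma 2.

### 2.3 The columns of a copy nearly determine its main row

**Lemma 3.** *Fix the columns of a copy of $H_0$ in $M$. For each $j\in[d]$, they confine the value $\theta_j$ in the label of the main row to a set of at most two consecutive integers.*

**Proof.** By Lemma 2 the copy respects the types. Let $(a,\theta_1,\dots,\theta_d)$ be the label of its main row. By (E2), slope column $i$ has label $a\bmod q_i$. Hence the columns determine $a$, by (1). By (E3), check row $i$ has $\alpha=a\bmod q_i$.

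Fix $j$. Let $z^-,z^+$ be the labels of the columns $j^-,j^+$, and let $e$ be the label of gap column $j$. Put $D=\lambda_a(z^+)-\lambda_a(z^-)$. By (E4) and (E5), for every $i$ the number $D$ is congruent to $0$, $e$ or $-e$ modulo $q_i$. Therefore $\prod_iq_i$ divides $D(D-e)(D+e)$. On the other hand, $|D|<5N^2$ and $e<2N$, so
$$|D(D-e)(D+e)|<245N^6<N^7.$$
By (1), this product is zero. Rule (E1) gives
$$\lambda_a(z^-)<\theta_jN\le\lambda_a(z^+).$$
Hence $D>0$, and so $D=e<2N$. The interval $(\lambda_a(z^-),\lambda_a(z^+)]$ is determined by the columns, and it contains at most two multiples of $N$. ∎

### 2.4 The matrix is far from being $H_t$-free

**Lemma 4.** *Let $t\ge0$, and let $n$ be large enough in terms of $d,p,t$. Every matrix $M'$ that differs from $M$ in at most $p^{-24}n^2$ entries contains a copy of $H_t$.*

Fix such an $M'$, and call the entries where it differs from $M$ *changed*. A *block* is the set of entries with a given row type and a given column type. In each block, the fraction of changed entries is at most $T^2p^{-24}\le p^{-22}$.

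A main row is *good* if, for every $j$, fewer than $1/8$ of its entries in columns of point type $j$ are changed. By Markov's inequality, the fraction of main rows that are not good is at most $8dp^{-22}\le1/2$.

Let $x$ be a good row with slope $a$, and let $j\in[d]$. Call $\ell$ *high* if $M'[x,y]=1$ for more than half of the columns $y$ of point type $j$ with labels in $S(a,\ell)$. Otherwise call $\ell$ *low*. In $M$ these entries are $0$ for $N\le\ell<2N$, and they are $1$ for $3N\le\ell<4N$. Each of these two ranges accounts for a quarter of the columns of point type $j$. Since $x$ is good, the first range contains a low value and the second contains a high value.

We can therefore fix $\ell_j(x)\in\{N,\dots,4N-2\}$ such that $\ell_j(x)$ is low and $\ell_j(x)+1$ is high. If $x$ is not good, set $\ell_j(x)=N$.

We select one line of $M$ for each line of $H_0$ as follows.

1. Choose a main row $x$ uniformly, and let $a$ be its slope.
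2. For all $j\in[d]$, choose $z_j^-\in S(a,\ell_j(x))$ and $z_j^+\in S(a,\ell_j(x)+1)$, uniformly and independently.
3. Assign the label $z_j^\pm$ to column $j^\pm$, and the label $\lambda_a(z_j^+)-\lambda_a(z_j^-)\in\{1,\dots,2N-1\}$ to gap column $j$. Assign $a\bmod q_i$ to slope column $i$, and $(a,z_1^-,z_1^+,\dots,z_d^-,z_d^+)\bmod q_i$ to check row $i$.
4. Choose each line other than $x$ uniformly and independently among the lines of $M$ with the required type and label.

The selected lines are distinct. Call the $2d$ positions of $H_0$ in the main row and the point columns *special*. By Definitions 3 and 4, the selected submatrix of $M$ agrees with $H_0$ at every non-special position. We show next that the entries at these positions are unlikely to be changed.

**Definition 5 (Concentration).** For a random element $Z$ of a finite set $\Omega$, let
$$\kappa(Z)=|\Omega|\sum_{\omega\in\Omega}\Pr[Z=\omega]^2.$$

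For $A\subseteq\Omega$, the Cauchy–Schwarz inequality gives
$$\Pr[Z\in A]\le\sqrt{\kappa(Z)\,|A|/|\Omega|}.\tag{3}$$
If $Z'\in\Omega'$ satisfies $\Pr[Z'=\omega'\mid Z=\omega]\le\Lambda/|\Omega'|$ for all $\omega,\omega'$, then
$$\kappa(Z,Z')\le\Lambda\,\kappa(Z).\tag{4}$$
We regard a selected line as a random element of the set of lines of its type. Its concentration equals that of its label.

**Claim 5.** *Every selected column has concentration at most $p^2$.*

**Proof.** An anchor column has concentration $1$. Slope column $i$ has only $q_i\le p^2$ possible labels. Given $x$, a gap column takes each of its $2N-1$ labels with probability at most $1/N$, so its concentration is at most $2$.

For point columns we use Córdoba's argument [5]. Let $a\ne\tilde a$. If $(u,v)\in S(a,\ell)\cap S(\tilde a,\tilde\ell)$, then $|(a-\tilde a)v-(\ell-\tilde\ell)N|<N$. This allows at most $2N/|a-\tilde a|+1\le3N/|a-\tilde a|$ values of $v$. Thus, whatever $\ell$ and $\tilde\ell$ are,
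$$|S(a,\ell)\cap S(\tilde a,\tilde\ell)|\le\frac{3N^2}{|a-\tilde a|}.$$
The label $z$ of a selected point column is uniform in a random strip $S$ whose slope is uniform. Let $\tilde S$ be an independent copy of $S$. Their slopes are equal with probability $1/N$, and are at distance $\delta\ge1$ with probability at most $2/N$. Therefore
$$\kappa(z)=4N^3\cdot\frac{\mathbb E|S\cap\tilde S|}{N^4}\le\frac4N\Big(N+\sum_{\delta=1}^{N-1}\frac{6N}\delta\Big)\le28+24\ln N\le p^2.\qquad∎$$

**Claim 6.** *At each non-special position, the selected entry is changed with probability at most $p^{-4}$.*

**Proof.** By (3), it suffices to show that the entry, as a random element of its block, has concentration at most $p^{13}$. There are three cases.

- *The row is an anchor row.* It is uniform and independent of the column, so the concentration is at most $p^2$ by Claim 5.

- *The row is the main row.* It is uniform, and the column is an anchor, gap or slope column. Conditioning on the row, (4) applies with $\Lambda=1$, $2$ or $p^2$, respectively.

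- *The row is check row $i$.* Write $q=q_i$. Let $j$ be the index of the column if it is a point or gap column, and let $j=1$ otherwise. Condition on $x$, on $z_j^\pm$, and on the selected column. The other $2d-2$ points remain independent and uniform in their strips.

  For a uniform point $(u,v)$ of a strip, $v$ is uniform on $N$ consecutive integers, and so is $u$ given $v$. Since $q\le N$, the point takes any given value modulo $q$ with probability at most $(2/q)^2$. Hence each of the $q^{4d+1}$ labels of the check row has conditional probability at most
  $$(2/q)^{4d-4}\le\frac{16^dq^5}{q^{4d+1}}\le\frac{p^{11}}{q^{4d+1}}.$$
  By averaging, the same bound holds when we condition only on the column. Now (4) and Claim 5 give concentration at most $p^{13}$. ∎

**Proof of Lemma 4.** Given a good row $x$, the $2d$ point columns are independent. By the choice of $\ell_j(x)$, each of them has the required value in row $x$ of $M'$ with probability at least $1/2$. So $M'$ agrees with $H_0$ at all special positions with probability at least $4^{-d}/2$. There are at most $2T^2\le2p^2$ other positions. By Claim 6, the selected lines form a copy of $H_0$ in $M'$ with probability at least
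$$4^{-d}/2-2p^{-2}\ge4^{-d-1}.$$

Let $h$ be the number of lines of $H_0$. The number of lines of $M$ with any given type and label is at least $\mu n$, where $\mu>0$ depends only on $d$ and $p$. Thus each tuple of lines is selected with probability at most $(\mu n)^{-h}$. It follows that $M'$ has at least $\mu'n^h$ copies of $H_0$, where $\mu'=4^{-d-1}\mu^h$.

Some choice of the $h-1$ lines other than the main row is therefore completed to a copy by at least $\mu'n$ rows. For $n\ge(t+1)/\mu'$, this gives a copy of $H_t$. ∎

### 2.5 Proof of Theorem 1

Let $d=\lfloor k/40000\rfloor\ge2$. The matrix $H_0$ has at most $18010d\le k/2$ rows and at most that many columns. So $H_t$ has the required size, and it does not depend on $\epsilon$.

Let $p=\lfloor\epsilon^{-1/24}\rfloor$. Since $\epsilon\le2^{-k}$, we have $p\ge2^{10d}$ and $p\ge\epsilon^{-1/48}$. Also $\epsilon\le p^{-24}$, so by Lemma 4, $M$ is $\epsilon$-far from being $H_t$-free for infinitely many $n$. Put
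$$\beta=(3/N)^d\le p^{-d^2/2}\le\epsilon^{d^2/96}.$$

For the first item, fix the columns of a copy of $H_t$. Each of its $t+1$ main rows belongs to a copy of $H_0$ on these columns. By Lemma 3, each lies in a set of at most $(2/N)^dn$ rows that is determined by the columns. Hence
$$\mathrm{dens}(H_t,M)\le\beta^{t+1}\le\epsilon^{d^2(t+1)/96}.$$

For the second item, let $t\ge1$. Call two distinct main rows *neighbors* if their labels satisfy $|\theta_j-\theta'_j|\le1$ for all $j$. A main row has at most $\beta n-1$ neighbors. By Lemma 3, every copy of $H_t$ contains two neighbors.

Run a one-sided tester with $Q$ queries on $M$, after permuting the rows uniformly at random. Since $n$ may be taken larger than $\beta^{-1/2}$, we may assume $Q\le n$. Whenever the tester queries a new row, that row is uniform among the rows not yet queried, even if the tester is adaptive. Thus it queries two neighbors with probability at most $\binom Q2\beta$.

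Suppose that it does not query two neighbors. Replace all unqueried rows by all-zero rows. As $H_t$ has no all-zero row, the resulting matrix is $H_t$-free. It is also consistent with all the answers, so the tester must accept. Therefore $\binom Q2\beta\ge2/3$, and
$$Q\ge\beta^{-1/2}\ge(1/\epsilon)^{d^2/192}.$$
Since $d\ge k/80000$, the theorem follows. ∎

## 3 Testing with one-sided error

The tester looks for a forbidden matrix in a random submatrix.

> **Algorithm 1** (Test $M$ for $F$-freeness, given a sample size $s$).
>
> 1. If $n\le20s^2$, read all of $M$ and decide exactly.
> 2. Otherwise choose rows $x_1,\dots,x_s$ and columns $y_1,\dots,y_s$ uniformly and independently.
> 3. Reject if and only if the submatrix of $M$ on these rows and columns contains a member of $F$.

The algorithm is non-adaptive, has one-sided error, and makes at most $400s^4$ queries. Let $W_s$ be the $s\times s$ matrix $(M[x_i,y_j])_{i,j}$. It is a copy of the submatrix in Step 3 unless an index is chosen twice. When $n>20s^2$, this happens with probability at most $1/20$.

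### 3.1 A rounding lemma

Call a matrix *universal* if it contains a copy of every matrix with at most $k$ rows and at most $k$ columns.

**Claim 7.** *A matrix with $h\ge2k$ columns and more than $(eh/(2k))^{2k}$ distinct rows is universal.*

**Proof.** The Sauer–Shelah lemma [14, 15] states that if there are more than $\sum_{i<2k}\binom hi$ distinct rows, then all $2^{2k}$ vectors appear on some $2k$ columns. This sum is at most $(eh/(2k))^{2k}$. On the first $k$ of these columns, every vector then appears in at least $2^k\ge k$ rows. ∎

For $0<\eta\le1/100$, let $L(\eta)=\lceil\eta^{-4k}\rceil$ and $b(\eta)=\lceil10L(\eta)/\eta\rceil$.

The next lemma is a sampling form of the clustering lemma of [3]. It allows us to repair a matrix by copying sampled rows and columns, as is done for the binary rank in [13].

**Lemma 8.** *Suppose that for some $s\ge b(\eta)$, the matrix $W_s$ is universal with probability less than $4/5$. Then there is a rule assigning to each row $x$ and each list $X$ of $b(\eta)$ rows a member $x^X$ of $X$, and a similar rule for columns, such that*
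$$\Pr\big[M[x^X,y^Y]\ne M[x,y]\big]\le7\eta$$
*when $x$, $y$ and the members of $X$ and $Y$ are uniform and independent.*

**Proof.** Write $L=L(\eta)$ and $b=b(\eta)$. The distance between two rows is the fraction of columns in which they differ. We first show that there is a set of fewer than $L$ rows such that all but at most $\eta n$ rows are within distance $\eta$ of one of its members.

Suppose not. Expose the sampled rows in order, and keep a row if its distance from every row kept so far exceeds $\eta$. While fewer than $L$ rows are kept, the next row is kept with probability more than $\eta$. The expected time to keep $L$ rows is thus at most $L/\eta$. By Markov's inequality, $b$ samples suffice with probability at least $9/10$.

Let $h=\lceil(2\ln L+2)/\eta\rceil$, so that $2k\le h\le b$. The probability that two of the $L$ kept rows agree on the first $h$ sampled columns is at most $\binom L2e^{-\eta h}<1/10$. Also,
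$$\frac{eh}{2k}\le\frac{e\,(4\ln(1/\eta)+2.5)}\eta<\eta^{-2},$$
so $L>(eh/(2k))^{2k}$. By Claim 7, $W_s$ is universal with probability at least $4/5$, a contradiction.

The rows can therefore be partitioned into at most $L$ classes, where one class has at most $\eta n$ rows and each other class has diameter at most $2\eta$. The same holds for the columns. Let $x^X$ be the first member of $X$ in the class of $x$, or the first member of $X$ if there is none. Define $y^Y$ in the same way.

Extend $X$ and $Y$ to infinite independent uniform sequences. Let $x'$ and $y'$ be their first members in the classes of $x$ and $y$. If the row classes have relative sizes $\mu_i$, then
$$\Pr[x'\ne x^X]\le\sum_i\mu_i(1-\mu_i)^b\le L/b\le\eta/10,$$
and likewise for $y'$.

Since $y$ is uniform and independent of $(x,x')$, we have $\Pr[M[x,y]\ne M[x',y]]\le3\eta$. Given $x$, the row $x'$ is uniform in the class of $x$. Hence $x'$ is uniform among all rows, and it is independent of $(y,y')$. So $\Pr[M[x',y]\ne M[x',y']]\le3\eta$. Adding the four bounds proves the lemma. ∎

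### 3.2 Proof of Theorem 2

The *core* of a matrix is the twin-free matrix obtained by deleting its repeated rows and columns. The *$k$-fold blow-up* of a matrix repeats each of its rows and columns $k$ times. A member of $F$ is contained in the $k$-fold blow-up of its core. Set
$$r=b(\epsilon/100),\qquad\eta'=\frac1{100k^2r^2},\qquad s=r+kr\,b(\eta').$$
Then $r=(1/\epsilon)^{O(k)}$ and $s=(1/\epsilon)^{O(k^2)}$.

**Lemma 9.** *Let $M$ be $\epsilon$-far from being $F$-free.*

1. *With probability at least $0.8$, $W_r$ contains the core of a member of $F$.*
2. *With probability at least $0.73$, $W_s$ contains a member of $F$.*

**Proof.** For the first item, we may assume that $W_r$ is universal with probability less than $4/5$. Apply Lemma 8 with $\eta=\epsilon/100$, taking $X$ and $Y$ to be the rows and columns of $W_r$. Define $M'[x,y]=M[x^X,y^Y]$.

The expected fraction of entries where $M'$ differs from $M$ is at most $0.07\epsilon$. With probability at least $0.93$ this fraction is at most $\epsilon$. In that case $M'$ contains a member of $F$, and hence a copy of its core. Since the core is twin-free, the maps $x\mapsto x^X$ and $y\mapsto y^Y$ are injective on this copy. So $W_r$ contains the core as well.

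For the second item, we may assume that $W_s$ is universal with probability less than $4/5$. Then Lemma 8 applies with $\eta'$. Let the first $r$ sampled rows and columns form $W_r$. Split the remaining rows into lists $X_{i,f}$ of length $b(\eta')$, for $i\in[r]$ and $f\in[k]$. Split the remaining columns into lists $Y_{j,g}$ in the same way. By a union bound, with probability at least $1-7k^2r^2\eta'=0.93$,
$$M\big[x_i^{X_{i,f}},y_j^{Y_{j,g}}\big]=M[x_i,y_j]\qquad\text{for all }i,j,f,g.$$
The lists occupy disjoint positions of the sample, so in this case $W_s$ contains the $k$-fold blow-up of $W_r$. Together with the first item, this proves the second. ∎

**Proof of Theorem 2.** Let $M$ be $\epsilon$-far from being $F$-free. By Lemma 9, Algorithm 1 rejects with probability at least $0.73-0.05>2/3$. This gives the query bound.

If $n\le20s^2$, then a single copy of a member of $F$ already has density at least $(20s^2)^{-2k}$. Otherwise, the rejection probability is at most $s^{2k}\sum_{H\in F}\mathrm{dens}(H,M)$, and $|F|\le k^22^{k^2}$. In both cases some member of $F$ has density at least $\epsilon^{O(k^3)}$.

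If all members of $F$ are twin-free, each is its own core. The same argument then applies with sample size $r$, by the first item of Lemma 9. ∎

## 4 Testing with two-sided error

We prove Theorem 3, with $r$ as in Section 3.2.

**The upper bound.** The tester rejects if and only if $W_r$ contains the core of a member of $F$. By Lemma 9, it rejects an $\epsilon$-far matrix with probability at least $4/5$.

Let $M$ be $F$-free, and let $A$ be the core of some $H\in F$. Let $\delta$ be the probability that independent uniform rows and columns, as many as $A$ has, form $A$. Apply Jensen's inequality first to the rows and then to the columns (compare the folding lemma of [1]). It shows that the corresponding probability for the $k$-fold blow-up of $A$ is at least $\delta^{k^2}$.

This blow-up contains $H$, so it can arise only if an index is chosen twice. Hence $\delta^{k^2}\le k^4/n$. The tester therefore rejects with probability at most $|F|\,r^{2k}(k^4/n)^{1/k^2}$, which is below $1/3$ for large $n$.

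**The lower bound.** Let $H$ be the $k\times k$ matrix with zeros on the diagonal and ones elsewhere. Put $\rho=4\epsilon$ and $J=\lfloor\rho^{-k/4}\rfloor$. We compare two distributions on $n\times n$ matrices.

In the first, choose a $J\times J$ matrix $A$ whose entries are independently $1$ with probability $\rho$. Set $M[x,y]=A[\varphi(x),\psi(y)]$, where $\varphi,\psi:[n]\to[J]$ are independent uniformly random maps. The matrix $A$ contains $H$ with probability at most $J^{2k}\rho^{k(k-1)}\le1/100$. Since $H$ is twin-free, $M$ is $H$-free whenever $A$ is.

In the second, the entries of $M$ are independently $1$ with probability $\rho$. We check that $M$ is usually far from being $H$-free. A sample from an $H$-free matrix never contains $H$, again because $H$ is twin-free. By Lemma 8, every $H$-free matrix is therefore within $\epsilon n^2$ changes of a matrix with at most $r$ distinct rows and at most $r$ distinct columns. There are at most $2^{r^2}r^{2n}$ matrices of the latter kind. By Hoeffding's inequality, $M$ is within $2\epsilon n^2$ changes of a given one with probability at most $e^{-8\epsilon^2n^2}$. So for large $n$, $M$ is $\epsilon$-far with probability at least $0.99$.

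A tester must thus distinguish the two distributions with advantage at least $0.3$. In the first distribution, the answers to distinct queries are independent bits with mean $\rho$ until $\varphi$ or $\psi$ takes the same value on two queried lines. With $Q$ queries, such a collision has probability at most $Q^2/J$. Hence $Q\ge\sqrt{0.3J}=(1/\epsilon)^{\Omega(k)}$. ∎
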